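\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\yy}{\mathbf y}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cI}{\mathscr I}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tot}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
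\allowdisplaybreaks

\begin{document}

\title[Poisson Meyer inequalities in UMD function spaces]{Meyer inequalities for Poisson functionals in UMD Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Ornstein--Uhlenbeck operator of a Poisson random measure. For every UMD Banach function space $X$ and every $1<p<\infty$ we describe the domain of $A^{k/2}$ in $L^p(\Om;X)$ in terms of the Malliavin difference operator, with two-sided estimates. The description uses a new norm, defined by a minimax over two weights. Neither the sum nor the intersection of the natural square function norms can take its place, even for $X=\ell^q$. As an application we obtain sharp bounds for vector-valued Poisson Skorohod integrals.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the comparison, for a Banach space-valued functional $F$ of a Poisson random measure with intensity $\mu$, of
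\[
\|A^{1/2}F\|_{L^p(\Om;X)}\quad\text{with the size of}\quad D_yF(\om)=F(\om+\eps_y)-F(\om).
\]
Here $\eps_y$ is a Dirac mass, $D$ is the Malliavin derivative, $\delta$ is the Skorohod integral, and $A=\delta D$. If $X$ is a Hilbert space, then
\[
\E\|A^{1/2}F\|_X^2=\E\int_E\|D_yF\|_X^2\dd\mu(y).
\]
For Gaussian noise the extension of this identity to $1<p<\infty$ is given by Meyer's inequalities \cite{Mey}. By the work of Pisier \cite{Pis} and Maas \cite{Maa} they hold in UMD spaces, with $DF$ measured in the norm that also governs the It\^o integral. They are the basis of the $L^p$-theory of the Skorohod integral.

Dirksen, Maas and van Neerven \cite{DMN} developed a vector-valued Malliavin calculus for Poisson noise. They measure $DF$ in $L^p(\Om;\nu_p(E;X))$, the space occurring in their It\^o isomorphism, and prove that $D$ is closable, that $\delta$ extends the It\^o integral, and that a Clark--Ocone formula holds. Their paper has no counterpart of Meyer's inequalities and no estimate for anticipating integrals. The first difficulty is to find the right statement. A difference $D_yF(\om)$ belongs to two configurations, $\om$ and $\om+\eps_y$, so there are two square functions,
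\begin{equation}\label{eq:two}
\Big(\int_E|F(\om+\eps_y)-F(\om)|^2\mu(\mathrm dy)\Big)^{\frac12},\qquad
\Big(\int_E|F(\om-\eps_y)-F(\om)|^2\om(\mathrm dy)\Big)^{\frac12}.
\end{equation}
For scalar functions, the theory of Riesz transforms on groups \cite{LP98,LP04,JMP} suggests the intersection of the two resulting norms if $p\ge2$, and their sum if $p\le 2$. For vector-valued functions this breaks down. If $X=\ell^q$ with $1<q<2<p$, then $\|A^{1/2}F\|_{L^p(\Om;X)}$ is not equivalent to either of the two norms, to their sum, to their intersection, or to the norm of \cite{DMN} (Example~\ref{ex:mixed}).

Our main result, Theorem~\ref{thm:Meyer}, gives one formula for all UMD Banach function spaces $X$ and all $1<p<\infty$:
\begin{align*}
\|A^{1/2}F\|_{L^p(\Om;X)}^2\eqsim_{p,X}\inf_v\Big\|
&\int_E\frac{|F(\om+\eps_y)-F(\om)|^2}{v(\om+\eps_y)+v(\om)}\,\mu(\mathrm dy)\\
&+\int_E\frac{|F(\om-\eps_y)-F(\om)|^2}{v(\om-\eps_y)+v(\om)}\,\om(\mathrm dy)\Big\|_{L^p(\Om;X)}.
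\end{align*}
The infimum is over the strictly positive $v$ in the unit ball of $L^p(\Om;X)$, and the algebraic operations are taken pointwise in the function space. The constants do not depend on the intensity measure. The theorem covers derivatives of every order and identifies the domain of $A^{k/2}$. The UMD assumption cannot be dropped (Proposition~\ref{prop:converse}).

As an application, Theorem~\ref{thm:Skorohod} bounds the Skorohod integral $\delta u$ in $L^p(\Om;X)$ by the corresponding norms of $u$ and $Du$. Taking the infimum over all integrands with the same integral turns this bound into an equivalence.

The norm is studied in Section~\ref{sec:norm}, and the main estimate is proved in Section~\ref{sec:weighted}. It is a scalar weighted inequality on the path space of a birth-and-death process. The weights are constructed so that inserting a particle with an arbitrary lifetime is controlled by the two extreme cases, in which the particle is never present or always present. The lattice structure of $X$ enters both the statement and the proof, and we do not obtain a result for general UMD spaces.

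\section{The Malliavin derivative}\label{sec:prelim}

Let $E$ be a standard Borel space with a $\sigma$-finite measure $\mu$. We realise the Poisson random measure $N$ with intensity $\mu$ as the identity map on the space $\Om$ of counting measures on $E$. For the facts recalled here we refer to \cite{LaP,LPS}.

A \emph{$k$-field} is a measurable function $u(\om;\yy)$ of $\om\in\Om$ and $\yy=(y_1,\dots,y_k)\in E^k$. Thus $0$-fields are random variables. For $J\subseteq\{1,\dots,k\}$ we put $\eps_J=\sum_{j\in J}\eps_{y_j}$, and for a $k$-field $h\ge0$ we put
\[
\Gamma_Jh(\om)=\int_{E^k}h(\om-\eps_J;\yy)\,\om^{(|J|)}(\mathrm d\yy_J)\,\mu^{k-|J|}(\mathrm d\yy_{J^c}),\qquad \Gamma h=\sum_J\Gamma_Jh,
\]
where $\om^{(n)}$ is the $n$-th factorial measure. The Mecke formula states that
\begin{equation}\label{eq:Mecke}
\E\int_{E^k}h(\om;\yy)\,w(\om+\eps_J)\dd\mu^k(\yy)=\E(w\,\Gamma_Jh),\qquad w\ge0 .
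\end{equation}
In particular, adding points respects equality almost everywhere. For $k=1$ the functions $(\Gamma_J|DF|^2)^{1/2}$ are the square functions in \eqref{eq:two}.

\begin{definition}[Cylindrical fields]
An $X$-valued $k$-field is \emph{cylindrical} if there are disjoint sets $B_1,\dots,B_M$ of finite positive measure such that it is a finite sum of terms
\[
f(N(B_1),\dots,N(B_M))\,\one_{B_{m_1}\times\dots\times B_{m_k}}\otimes x,
\]
where $x\in X$ and $f:\N^M\to\R$ has polynomial growth. The space of these fields is denoted by $\cC^k(X)$.
\end{definition}

Such a field can also be regarded as a field in the \emph{finite model} $E=\{1,\dots,M\}$, $\mu(\{m\})=\mu(B_m)$, $\Om=\N^M$. We define
\begin{align*}
Du(\om;\yy,y)&=u(\om+\eps_y;\yy)-u(\om;\yy),\\
\delta u(\om;\yy)&=\int_Eu(\om-\eps_y;\yy,y)\,\om(\mathrm dy)-\int_Eu(\om;\yy,y)\,\mu(\mathrm dy),
\end{align*}
and $A=\delta D$. By \eqref{eq:Mecke}, $D$ and $\delta$ are adjoint for the pairing
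\[
\ip{u,u'}=\E\int_{E^k}\ip{u,u'}_{X,X^*}\dd\mu^k .
\]
On cylindrical fields,
\begin{equation}\label{eq:comm}
DA=(A+1)D,\qquad \delta^jD^j=A(A-1)\cdots(A-j+1).
\end{equation}

The semigroup $P_t=e^{-tA}$ acts in the variable $\om$ by Mehler's formula. Each point of $\om$ is kept with probability $e^{-t}$, an independent Poisson random measure with intensity $(1-e^{-t})\mu$ is added, and the expectation is taken. It is a symmetric Markov semigroup, hence contractive on $L^p(\Om;X)$. The spectrum of $A$ in $L^2(\Om)$ is contained in $\N=\{0,1,\dots\}$, and its kernel consists of the constants. Writing $w^y(\om)=w(\om+\eps_y)$, we have
\begin{equation}\label{eq:Mehler}
(P_tw)^y=e^{-t}P_t(w^y)+(1-e^{-t})P_tw,\qquad DP_t=e^{-t}P_tD .
\end{equation}
Mehler's formula also shows that $P_t$ preserves polynomial growth, uniformly in $t$, and that $P_tF-\E F$ decays exponentially in the same sense. Hence $\cC^k(X)$ is invariant under the real powers of $\lambda+A$ for $\lambda>0$, and the mean zero elements of $\cC^0(X)$ are invariant under the real powers of $A$. The space $\cC^0(X)$ is dense in $L^p(\Om;X)$.

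From now on $1<p<\infty$ and $X$ is a reflexive real Banach function space over a $\sigma$-finite measure space $S$, containing a strictly positive function. Then $X^*$ is the K\"othe dual of $X$, and $X$-valued fields are scalar functions on $\Om\times E^k\times S$. We write $\|\cdot\|$ for the norm of $L^p(\Om;X)$ and $\|\cdot\|^*$ for that of $L^{p'}(\Om;X^*)$. If $X$ is UMD, then so is $X^*$.

We shall use two known martingale inequalities. The first is due to Bourgain \cite{Bou} and Rubio de Francia \cite{RF}; see \cite{VY} for general filtrations.

\begin{theorem}[Lattice maximal inequality]\label{thm:Doob}
Let $X$ be a UMD function space. For every finite filtration $(\cG_n)$ on a probability space $\Sigma$,
\[
\Big\|\sup_n|\E(f|\cG_n)|\Big\|_{L^p(\Sigma;X)}\lesssim_{p,X}\|f\|_{L^p(\Sigma;X)} .
\]
\end{theorem}

The second is the weighted bound for differentially subordinate martingales of Domelevo and Petermichl \cite{DP}, applied to the $\ell^2$-valued martingale formed from the differences.

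\begin{theorem}[Weighted square function inequality]\label{thm:A2}
Let $(\cG_n)_{n=0}^m$ be a filtration, and let $\rho>0$ and $\rho^{-1}$ be integrable with $\E(\rho|\cG_n)\,\E(\rho^{-1}|\cG_n)\le Q$ for all $n$. Then the martingale $f_n=\E(f|\cG_n)$ satisfies
\[
\E\Big(|f_0|^2+\sum_{n=1}^m|f_n-f_{n-1}|^2\Big)\rho\lesssim Q^2\,\E|f|^2\rho .
\]
\end{theorem}

We also need a spectral gap. The complexification of a UMD function space is a complex interpolation space $[Y,H]_\theta$ with $H$ a Hilbert space and $0<\theta<1$ \cite{RF}. By reiteration $\theta$ may be taken so small that $L^p(\Om;X)=[L^r(\Om;Y),L^2(\Om;H)]_\theta$ for some $1<r<\infty$. The operator $P_t-\E$ has norm at most $2$ on the first of these spaces and at most $e^{-t}$ on the second. Therefore $\|P_tF-\E F\|\lesssim e^{-\theta t}\|F\|$, and
\begin{equation}\label{eq:gap}
\|A^{-a}F\|\lesssim_{a,p,X}\|F\|\qquad(a>0,\ \E F=0).
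\end{equation}

\section{The gradient norm}\label{sec:norm}

Let $\cV$ and $\cW$ be the sets of strictly positive functions in the unit balls of $L^p(\Om;X)$ and $L^{p'}(\Om;X^*)$. For a function $w\ge0$ on $\Om\times S$ we define the $k$-field
\[
w^{[k]}(\om;\yy)=\sum_{J\subseteq\{1,\dots,k\}}w(\om+\eps_J).
\]
The integral of $h$ over $\Om\times E^k\times S$ is denoted by $\tot{h}$. With this notation \eqref{eq:Mecke} gives $\tot{h\,w^{[k]}}=\tot{w\,\Gamma h}$.

\begin{definition}[Gradient norm]\label{def:norm}
For an $X$-valued $k$-field $u$ we define $\|u\|_k\in[0,\infty]$ by
\[
\|u\|_k^2=\inf_{v\in\cV}\Big\|\Gamma\Big(\frac{u^2}{v^{[k]}}\Big)\Big\|
=\inf_{v\in\cV}\,\sup_{w\in\cW}\tot{u^2w^{[k]}/v^{[k]}} .
\]
For $X^*$-valued fields, $\|\cdot\|_k^*$ is defined with the roles of $\cV$ and $\cW$ interchanged.
\end{definition}

For $u=DF$ this is the expression displayed in the Introduction. Clearly $\|u\|_k$ is homogeneous and increases with $|u|$.

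\begin{lemma}\label{lem:norm}
The following assertions hold.
\begin{enumerate}[\rm(i)]
\item If $u=\sum_{n\ge1}u_n$ almost everywhere, then $\|u\|_k\le\sum_n\|u_n\|_k$.
\item $\tot{|uu'|}\le\|u\|_k\|u'\|_k^*$.
\item We have
\[
2^{-3k/2}\inf_{u=\sum_Ju_J}\sum_J\big\|(\Gamma_Ju_J^2)^{1/2}\big\|\le\|u\|_k\le\big\|(\Gamma u^2)^{1/2}\big\| .
\]
In particular $\|u\|_0=\|u\|$, and cylindrical fields have finite norm.
\item $\|P_tu\|_k\le e^{kt}\|u\|_k$ for $u\in\cC^k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a_n>\|u_n\|_k$ with $a=\sum_na_n<\infty$, and choose $v_n\in\cV$ with $\|\Gamma(u_n^2/v_n^{[k]})\|\le a_n^2$. Then $v=a^{-1}\sum_na_nv_n$ belongs to $\cV$. By the Cauchy--Schwarz inequality, $u^2/v^{[k]}\le a\sum_nu_n^2/(a_nv_n^{[k]})$, so $\|u\|_k^2\le a^2$.

(ii) Choose $v$ almost optimal for $u$ and $w$ almost optimal for $u'$, and apply the Cauchy--Schwarz inequality with the weight $w^{[k]}/v^{[k]}$.

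(iii) Put $\sigma=(\Gamma u^2)^{1/2}$, fix $v_0\in\cV$, and let $v=(\sigma+\tau v_0)/(\|\sigma\|+\tau)$ with $\tau>0$. Since $w^{[k]}/v^{[k]}\le(w/v)^{[k]}$,
\[
\tot{u^2w^{[k]}/v^{[k]}}\le\tot{\sigma^2w/v}\le(\|\sigma\|+\tau)\|\sigma\| .
\]
This gives the upper bound. For the lower bound fix $v\in\cV$, and let $u_J$ be the restriction of $u$ to the set where $J$ is the first subset maximising $v(\om+\eps_J)$. Then $\Gamma_Ju_J^2\le2^kv\,\Gamma(u^2/v^{[k]})$. Now use the lattice inequality $\|(fg)^{1/2}\|\le\|f\|^{1/2}\|g\|^{1/2}$.

(iv) By \eqref{eq:Mehler} we have $P_t(w^{[k]})\le e^{kt}(P_tw)^{[k]}$ for $w\ge0$. Also $(P_tu)^2\le P_t(u^2/v^{[k]})\,P_t(v^{[k]})$. By the symmetry of $P_t$,
\[
\tot{(P_tu)^2w^{[k]}/(P_tv)^{[k]}}\le e^{kt}\tot{P_t(u^2/v^{[k]})\,w^{[k]}}\le e^{2kt}\tot{u^2(P_tw)^{[k]}/v^{[k]}} .
\]
It remains to note that $P_t$ maps $\cV$ and $\cW$ into themselves.
\end{proof}

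When the inner and outer exponents agree, the gradient norm reduces to an intersection or a sum.

\begin{example}\label{ex:Lp}
Let $X=L^p(S)$. Then the upper bound in Lemma~\ref{lem:norm}(iii) is an equivalence if $p\ge2$, and the lower bound is an equivalence if $p\le2$.

For $p=2$ take $w=v$ in Definition~\ref{def:norm}. If $p>2$, let $v\in\cV$, let $h\ge0$ have norm one in $L^{(p/2)'}(\Om\times S)$, and put $w=h^{(p-1)/(p-2)}+v^{p-1}$. Then $\|w\|^*\le2$, and Young's inequality gives $h^{[k]}v^{[k]}\le2^kw^{[k]}$. Hence $\tot{h\,\Gamma u^2}\le2^k\tot{u^2w^{[k]}/v^{[k]}}$, which proves the first claim.

If $p\le2$, fix $J$ and suppose that $\sigma=(\Gamma_Ju^2)^{1/2}$ has norm one. The function $z=\Gamma\big(u^2\sigma(\cdot+\eps_J)^{p-2}\big)$ has integral $2^k$. Let $v=\sigma+z^{1/p}+v_0$ with $v_0\in\cV$. For every $J'$ we have $v^{[k]}\ge v(\cdot+\eps_{J'})^{p-1}\sigma(\cdot+\eps_J)^{2-p}$, and therefore $\Gamma(u^2/v^{[k]})\le v^{1-p}z\le z^{1/p}$. Thus $\|u\|_k\lesssim_k1$, and the second claim follows from the triangle inequality.
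\end{example}

\section{A weighted inequality}\label{sec:weighted}

In this section we work in the finite model $E=\{1,\dots,M\}$, $\Om=\N^M$, with $\mu_y=\mu(\{y\})>0$. No constant will depend on $M$ or $\mu$.

\subsection{The birth-and-death process}
Let $\cI$ be the set of intervals $[b,d)\cap[0,1]$ with $0\le b\le1$ and $d>b$. We equip it with the image $\kappa$ of the measure
\[
(\eps_0(\mathrm db)+\mathrm db)\,e^{-(d-b)}\one_{\{d>b\}}\dd d .
\]
A pair $(y,I)\in E\times\cI$ is a particle at $y$ that is alive during $I$. Let $\Sigma$ be the space of finite counting measures $\zeta$ on $E\times\cI$, with the law of the Poisson random measure of intensity $\mu\otimes\kappa$. Let $\xi_t(\zeta)\in\Om$ be the configuration of particles alive at time $t$. Since $\kappa(\{I:t\in I\})=1$ and lifetimes are exponential, $(\xi_t)_{0\le t\le1}$ is a stationary Markov process with semigroup $P_t$.

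Let $\cF_t$ be generated by the traces of the particles on $[0,t]$. We use the following everywhere defined version $\E_tV(\zeta)$ of $\E(V|\cF_t)$. Keep the traces of $\zeta$ on $[0,t]$, prolong the particles alive at $t$ by independent standard exponential times, add an independent Poisson family of particles born after $t$, and take the expectation of $V$.

The $\sigma$-algebra $\cF_0=\sigma(\xi_0)$ has countably many atoms, each of positive probability. At a fixed time $t>0$ there is almost surely no birth or death. So if $V\ge0$ and $\E_0V<\infty$, martingale convergence on each atom gives
\begin{equation}\label{eq:left}
\E_tV=\lim_{r\uparrow t,\ r\in\mathbb Q}\E_rV\quad\text{almost surely.}
\end{equation}
Finally, we put
\[
\Pi V(\om)=\E(V\,|\,\xi_1=\om),\qquad V^y(\zeta)=V(\zeta+\eps_{(y,[0,1])}).
\]

\begin{definition}[Admissible weights]
Let $K\ge1$. A measurable function $V:\Sigma\to(0,\infty]$ is \emph{$K$-admissible} if $\E_0V$ and $\Pi V$ are finite everywhere and, for all $\zeta\in\Sigma$,
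\begin{enumerate}[\rm(a)]
\item $\E_tV(\zeta)\le KV(\zeta)$ for all rational $t\in[0,1]$;
\item $V(\zeta+\eps_{(y,I)})\le V(\zeta)+V(\zeta+\eps_{(y,I')})$ for all $y\in E$ and all $I\subseteq I'$ in $\cI$.
\end{enumerate}
\end{definition}

By \eqref{eq:left}, the inequality in (a) holds almost surely for every fixed $t\in[0,1]$.

\begin{lemma}\label{lem:shift}
For $V\ge0$ we have
\[
\E_t(V^y)\le e\,(\E_tV)^y,\qquad \Pi(V^y)\le e\,(\Pi V)^y .
\]
Consequently, if $V$ is $K$-admissible, then $V+V^y$ is $eK$-admissible.
\end{lemma}

\begin{proof}
In the computation of $\E_tV$ at $\zeta+\eps_{(y,[0,1])}$, the added particle survives until time $1$ with probability $e^{-(1-t)}$, independently of the others. This gives the first inequality.

Given $\xi_1=\om+\eps_y$, the intervals of the particles alive at time $1$ are independent of each other and of the remaining particles. Their law is the restriction of $\kappa$ to $\{I:1\in I\}$, which has an atom of mass $e^{-1}$ at $[0,1]$. This gives the second inequality. Property (b) passes from $V$ to $V^y$ by inspection.
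\end{proof}

The next lemma is Rubio de Francia's iteration algorithm. The point is that the iteration preserves (b).

\begin{lemma}\label{lem:RdF}
Let $X$ be a UMD function space and let $v\in\cV$. There is a function $V\ge v(\xi_1)$ on $\Sigma\times S$ with $\|V\|_{L^p(\Sigma;X)}\le2$ such that $V(\cdot,s)$ is $K$-admissible for almost every $s\in S$. The constant $K$ depends only on $p$ and $X$.
\end{lemma}

\begin{proof}
For $U\ge0$ let $\mathscr MU=\sup_{t\in\mathbb Q\cap[0,1]}\E_tU$. By Theorem~\ref{thm:Doob} and monotone convergence, $\mathscr M$ is bounded on $L^p(\Sigma;X)$, say with norm at most $K/2$. Put
\[
V=\sum_{n\ge0}K^{-n}\mathscr M^n(v(\xi_1)).
\]
Then $\|V\|_{L^p(\Sigma;X)}\le2$, and $\mathscr MV\le KV$ everywhere. For almost every $s$ the function $V(\cdot,s)$ is integrable, so that $\E_0V$ and $\Pi V$ are finite everywhere.

The function $v(\xi_1)$ satisfies (b). Indeed, the left-hand side of (b) equals the first term on the right if $1\notin I$, and the second if $1\in I$. Property (b) is preserved by positive linear combinations and by suprema. It remains to check that it is preserved by $\E_t$.

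Let $U$ satisfy (b) and let $I\subseteq I'$. If $I\subseteq(t,1]$, then $\E_tU(\zeta+\eps_{(y,I)})=\E_tU(\zeta)$, and there is nothing to prove. Otherwise, in the definition of $\E_t$, use the same randomness for $\zeta$ in all three terms and the same exponential time for $I$ and $I'$. The intervals obtained from $I$ and $I'$ are then nested again. Apply (b) to them and take expectations.
\end{proof}

\subsection{The main estimate}
For a function $a(t)=\alpha t^{-1/2}+b(t)$ on $(0,1)$, with $\alpha\in\R$ and $b\in L^2(0,1)$, we write $|a|=|\alpha|+\|b\|_2$ and
\[
T_ag=\int_0^1a(t)P_tDg\dd t .
\]

\begin{proposition}[Weighted Riesz inequality]\label{prop:main}
Let $V$ and $W$ be $K$-admissible, and let $v,w:\Om\to(0,\infty)$ satisfy $v(\xi_1)\le V$ and $w(\xi_1)\le W$. Then for all $g:\Om\to\R$ of polynomial growth,
\[
\E\int_E(T_ag)^2\,\frac{w^{[1]}}{(\Pi V)^{[1]}}\dd\mu\lesssim_K|a|^2\,\E\Big(g^2\,\frac{\Pi W}{v}\Big).
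\]
\end{proposition}

\begin{proof}
All implied constants depend only on $K$. Put
\[
\rho=\frac WV,\qquad \bar V_y=V+V^y,\qquad\bar W_y=W+W^y,\qquad\rho_y=\frac{\bar W_y}{\bar V_y}.
\]
By (a), $\E_t\rho\le K\,\E_tW/\E_tV$, and likewise for $\rho^{-1}$. Hence $\E_t\rho\,\E_t\rho^{-1}\le K^2$. By Lemma~\ref{lem:shift} the same holds for $\rho_y$, with $eK$ in place of $K$. These weights and their reciprocals are integrable on each atom of $\cF_0$, so Theorem~\ref{thm:A2} can be applied to them atom by atom.

For $h:\Om\to\R$ and $0\le t\le1$ we write
\[
h[t]=\E_{1-t}\,h(\xi_1)=P_th(\xi_{1-t}).
\]
We abbreviate $g_y=D_yg$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{eq:step1}
\sum_y\mu_y\int_0^1\E\big(g_y[t]^2\rho_y\big)\dd t\lesssim\E\big(g(\xi_1)^2\rho\big).
\end{equation}
The martingale $U_t=P_{1-t}g(\xi_t)$ has c\`adl\`ag paths. Applying Theorem~\ref{thm:A2} along the dyadic partitions of $[0,1]$ and using Fatou's lemma, we find
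\begin{equation}\label{eq:jumps}
\E\sum_{0<t<1}|U_t-U_{t-}|^2\rho\lesssim\E\big(g(\xi_1)^2\rho\big).
\end{equation}
On the left we retain only the births, and the deaths of the particles alive at time $0$. Almost surely these occur at distinct times. By the Mecke formula on $\Sigma$, the left-hand side of \eqref{eq:jumps} is therefore at least
\begin{equation}\label{eq:lower}
\sum_y\mu_y\int_0^1\E\big(|D_yP_{1-t}g(\xi_t)|^2R_{y,t}\big)\dd t,
\end{equation}
where
\[
R_{y,t}(\zeta)=\int_t^\infty\rho\big(\zeta+\eps_{(y,[t,d)\cap[0,1])}\big)e^{-(d-t)}\dd d+e^{-t}\rho\big(\zeta+\eps_{(y,[0,t))}\big).
\]

We estimate $R_{y,t}$ from below. By (b), $V(\zeta+\eps_{(y,I)})\le\bar V_y(\zeta)$ for every $I$. Let $r<t$ be rational. If $I$ begins at $t$, the added particle has no trace on $[0,r]$, and (a) gives
\[
KW(\zeta+\eps_{(y,I)})\ge\E_rW(\zeta+\eps_{(y,I)})=\E_rW(\zeta).
\]
If $I=[0,t)$, its trace on $[0,r]$ is the same as that of $[0,1]$. Then (a) and Lemma~\ref{lem:shift} give
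\[
KW(\zeta+\eps_{(y,I)})\ge(\E_rW)^y(\zeta)\ge e^{-1}\E_r(W^y)(\zeta).
\]
Letting $r\uparrow t$ and using \eqref{eq:left}, we obtain
\[
R_{y,t}\ge\frac1{e^2K}\,\frac{\E_t\bar W_y}{\bar V_y}\quad\text{almost surely.}
\]
By Jensen's inequality and the admissibility of $\bar V_y$,
\[
\E_tR_{y,t}\ge\frac1{e^2K}\,\frac{\E_t\bar W_y}{\E_t\bar V_y}\ge\frac1{e^3K^2}\,\E_t\rho_y .
\]
By \eqref{eq:Mehler}, $D_yP_{1-t}g(\xi_t)=e^{-(1-t)}g_y[1-t]$, and this random variable is $\cF_t$-measurable. Thus \eqref{eq:lower} dominates a multiple of the left-hand side of \eqref{eq:step1}.

\smallskip
\emph{Step 2.} Let $u=(u_y)_{y\in E}$ be a finitely supported function on $\Om\times E$. For each $y$,
\begin{equation}\label{eq:step2}
\int_0^{1/2}\E\big(|u_y[t]-u_y[2t]|^2\rho_y^{-1}\big)\frac{\mathrm dt}t+\int_0^1\E\big(u_y[t]^2\rho_y^{-1}\big)\dd t\lesssim\E\big(u_y(\xi_1)^2\rho_y^{-1}\big).
\end{equation}
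To see this for the first term, write $t=2^{-j}\tau$ with $j\ge0$ and $\frac14<\tau\le\frac12$. For fixed $\tau$ the variables $u_y[2^{-j}\tau]-u_y[2^{1-j}\tau]$ are consecutive martingale differences. We apply Theorem~\ref{thm:A2} to them and integrate with respect to $\mathrm d\tau/\tau$. For the second term we apply the same theorem to the single $\sigma$-algebra $\cF_{1-t}$.

\smallskip
\emph{Step 3.} Put
\[
\Lambda=\big(\E(g(\xi_1)^2\rho)\big)^{\frac12}\Big(\sum_y\mu_y\E\big(u_y(\xi_1)^2\rho_y^{-1}\big)\Big)^{\frac12}.
\]
For $0\le t\le t'\le1$, conditioning on $\cF_{1-t'}$ and using the symmetry of the semigroup gives
\[
\sum_y\mu_y\E\big(g_y[t]\,u_y[t']\big)=\ip{P_{t'}Dg,P_{t'}u}=\ip{P_{2t'}Dg,u}.
\]
We use this identity with $t'=t$ and with $t'=2t$. The Cauchy--Schwarz inequality, \eqref{eq:step1} and \eqref{eq:step2} yield
\begin{align}
\Big|\int_0^2\beta(t)\ip{P_tDg,u}\dd t\Big|&\lesssim\|\beta\|_{L^2(0,2)}\Lambda,\label{eq:regular}\\
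\Big|\int_0^{1/2}t^{-1/2}\ip{(P_{2t}-P_{4t})Dg,u}\dd t\Big|&\lesssim\Lambda .\label{eq:singular}
\end{align}
Furthermore,
\[
\int_0^{1/2}t^{-1/2}(P_{2t}-P_{4t})\dd t=\Big(\frac1{\sqrt2}-\frac12\Big)\int_0^1t^{-1/2}P_t\dd t-\frac12\int_1^2t^{-1/2}P_t\dd t .
\]
The last integral is covered by \eqref{eq:regular}. Hence \eqref{eq:regular} and \eqref{eq:singular} together imply $|\ip{T_ag,u}|\lesssim|a|\Lambda$.

Finally, we have $V\ge v(\xi_1)$, $\bar W_y\ge(w+w^y)(\xi_1)$ and $\Pi\bar V_y\le e(\Pi V+(\Pi V)^y)$. Conditioning on $\xi_1$ gives
\[
\Lambda^2\le e\,\E\Big(g^2\frac{\Pi W}v\Big)\,\E\int_Eu^2\,\frac{(\Pi V)^{[1]}}{w^{[1]}}\dd\mu .
\]
The proposition follows by taking the supremum over $u$.
\end{proof}

\section{Meyer inequalities}\label{sec:Meyer}

We first pass from the weighted inequality to the gradient norms.

\begin{proposition}\label{prop:Riesz}
Let $X$ be a UMD function space and let $k\ge0$. In the finite model, all $u\in\cC^k(X)$ satisfy
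\[
\|D(k+1+A)^{-1/2}u\|_{k+1}\lesssim_{k,p,X}\|u\|_k .
\]
\end{proposition}

\begin{proof}
Let $v\in\cV$ and $w\in\cW$. Let $V$ and $W$ be the functions given by Lemma~\ref{lem:RdF} for $(p,X)$ and $(p',X^*)$, and let $K$ be the larger of the two constants. Then $\frac12\Pi V\in\cV$ and $\frac12\Pi W\in\cW$, and $V$ does not depend on $w$.

Fix $\yy\in E^k$, and fix $s\in S$ outside a null set. Let $V^{[k]}$ be obtained from $V(\cdot,s)$ by applying the operations $U\mapsto U+U^{y_j}$, $j=1,\dots,k$, and define $W^{[k]}$ in the same way. By Lemma~\ref{lem:shift} both are $e^kK$-admissible, and
\[
v^{[k]}(\xi_1)\le V^{[k]},\qquad\Pi(V^{[k]})\le e^k(\Pi V)^{[k]} .
\]
The same inequalities hold for $w$ and $W$. We apply Proposition~\ref{prop:main} with these weights to $g=u(\cdot\,;\yy)(s)$, and integrate over $\yy$ and $s$. Since $(w^{[k]})^{[1]}=w^{[k+1]}$, the result is
\[
\tot{(T_au)^2w^{[k+1]}/(\Pi V)^{[k+1]}}\lesssim|a|^2\tot{u^2(\Pi W)^{[k]}/v^{[k]}} .
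\]
Taking the supremum over $w$ and then the infimum over $v$ gives
\begin{equation}\label{eq:Ta}
\|T_au\|_{k+1}\lesssim_{k,p,X}|a|\,\|u\|_k .
\end{equation}

By \eqref{eq:comm},
\[
D(k+1+A)^{-1/2}u=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-(k+2)t}P_tDu\dd t=\sum_{n\ge0}P_nT_{a_n}u,
\]
where $a_n(t)=\pi^{-1/2}(t+n)^{-1/2}e^{-(k+2)(t+n)}$. The function $a_0$ is a multiple of $t^{-1/2}$ plus a bounded function, and $|a_n|\lesssim_ke^{-(k+2)n}$ for all $n\ge0$. By Lemma~\ref{lem:norm}(iv) and \eqref{eq:Ta}, the $n$-th term has norm $\lesssim e^{-n}\|u\|_k$. We conclude by Lemma~\ref{lem:norm}(i).
\end{proof}

We now return to a general space $(E,\mu)$. The iterated differences $D^jF$ are defined almost everywhere for every random variable $F$.

\begin{theorem}[Meyer inequalities]\label{thm:Meyer}
Let $X$ be a UMD Banach function space, let $1<p<\infty$ and let $k\ge1$. A random variable $F\in L^p(\Om;X)$ belongs to the domain of $A^{k/2}$ if and only if $\|D^jF\|_j<\infty$ for $j=1,\dots,k$. In that case
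\begin{equation}\label{eq:Meyer}
\|(1+A)^{k/2}F\|_{L^p(\Om;X)}\eqsim_{k,p,X}\sum_{j=0}^k\|D^jF\|_j ,
\end{equation}
and
\begin{equation}\label{eq:Meyer1}
\|A^{1/2}F\|_{L^p(\Om;X)}\eqsim_{p,X}\|DF\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $F\in\cC^0(X)$. In the definition of $\|D^jF\|_j$ we may restrict the infimum to functions $v$ of $N(B_1),\dots,N(B_M)$. This can only increase the norm, and it produces the norm of the finite model. By \eqref{eq:comm},
\[
D^{j+1}(1+A)^{-(j+1)/2}=D(j+1+A)^{-1/2}\,D^j(1+A)^{-j/2}.
\]
Iterating Proposition~\ref{prop:Riesz} in the finite model, and recalling that the negative powers of $1+A$ are contractions, we obtain
\begin{equation}\label{eq:upper}
\|D^jF\|_j\lesssim\|(1+A)^{j/2}F\|\le\|(1+A)^{k/2}F\|,\qquad 0\le j\le k.
\end{equation}

Next let $F$ be in the domain of $A^{k/2}$, which is also that of $(1+A)^{k/2}$. Since $(1+A)^{k/2}$ maps $\cC^0(X)$ onto itself, there are $F_n\in\cC^0(X)$ converging to $F$ in the graph norm, geometrically fast. Then $F_n\to F$ almost everywhere on $\Om\times S$, and so $D^jF_n\to D^jF$ almost everywhere. By Lemma~\ref{lem:norm}(i), applied to the telescoping series, $\|D^j(F-F_n)\|_j\to0$. Thus \eqref{eq:upper} holds for $F$.

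Conversely, let $F\in L^p(\Om;X)$ with $C=\sum_{j\le k}\|D^jF\|_j<\infty$. Write
\[
(1+\lambda)^k=\sum_{j=0}^kc_j\,\lambda(\lambda-1)\cdots(\lambda-j+1).
\]
Let $G\in\cC^0(X^*)$ and $G'=(1+A)^{-k/2}G$. By \eqref{eq:comm} and the Mecke formula,
\[
\ip{F,(1+A)^{k/2}G}=\ip{F,(1+A)^kG'}=\sum_{j=0}^kc_j\ip{D^jF,D^jG'} .
\]
The integrations by parts are justified because each $\Gamma_J|D^jG'|$ belongs to $L^{p'}(\Om;X^*)$. By Lemma~\ref{lem:norm}(ii), and by \eqref{eq:upper} for $(p',X^*)$, the right-hand side is $\lesssim C\|G\|^*$ in modulus. By reflexivity there is $H\in L^p(\Om;X)$ with $\|H\|\lesssim C$ and $\ip{F,(1+A)^{k/2}G}=\ip{H,G}$ for all $G\in\cC^0(X^*)$. This means that $F=(1+A)^{-k/2}H$. We have proved the description of the domain and \eqref{eq:Meyer}.

To prove \eqref{eq:Meyer1} we may assume that $\E F=0$. By \eqref{eq:Meyer} and \eqref{eq:gap},
\[
\|DF\|_1\lesssim\|(1+A)^{1/2}F\|\lesssim\|F\|+\|A^{1/2}F\|\lesssim\|A^{1/2}F\| .
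\]
The same inequality holds for $(p',X^*)$. Hence for $G\in\cC^0(X^*)$,
\[
|\ip{A^{1/2}F,G}|=|\ip{DF,DA^{-1/2}(G-\E G)}|\lesssim\|DF\|_1\|G\|^*,
\]
which gives the reverse estimate.
\end{proof}

We record two immediate consequences. If $f:E\to X$ is a simple function, then $F=\int f\dd\tilde N$ satisfies $AF=F$ and $DF=f$, where $\tilde N=N-\mu$. So \eqref{eq:Meyer1} gives $\|f\|_1\eqsim\|f\|_{\nu_p(E;X)}$. In other words, the gradient norm agrees with the Poisson $p$-norm of \cite{DMN} on deterministic fields. Secondly, $|DG|\le|DF|$ implies $\|A^{1/2}G\|\lesssim\|A^{1/2}F\|$. In particular the domain of $A^{1/2}$ is a sublattice of $L^p(\Om;X)$.

The closest earlier results concern the discrete cube and other groups. Lust-Piquard \cite{LP98,LP04} proved dimension-free bounds for scalar discrete Riesz transforms when $p\ge2$. For $p<2$ she found a substitute involving a decomposition of the gradient, and Junge, Mei and Parcet \cite{JMP} extended this to group von Neumann algebras. Example~\ref{ex:Lp} shows that our norm has the same form in the scalar case. A commutative proof for $p\ge2$ on the cube was recently given in \cite{DIPV}. Ivanisvili and Volberg \cite{IV} obtained one-sided vector-valued estimates on the cube, among them the bound of the square root of the Laplacian by the Rademacher gradient for $X=L^q$ with $2\le q\le p$. We are not aware of an earlier two-sided estimate for mixed norms $L^p(L^q)$ with $p$ and $q$ on opposite sides of $2$. The Meyer inequalities on Poisson space in \cite{Pri,BD} concern gradients which are derivations, and not the difference operator.

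As for the proof, estimating a Riesz transform through two square functions goes back to Meyer \cite{Mey}, and its martingale representation to Gundy and Varopoulos \cite{GV}. Dividing a squared gradient by a majorant of the function is a device of Stein \cite{Ste}. The weights $W/V$ are the $A_2$-weights of Jones's factorisation \cite{Jon}.

The following example shows that Definition~\ref{def:norm} cannot be replaced by one of the simpler norms. It adapts Lamberton's example on the cube (see \cite{LP98}) and its vector-valued form in \cite{IV}.

\begin{example}\label{ex:mixed}
Let $1<q<2<p$. Let $B_1,\dots,B_d$ be disjoint sets of measure $\log2$, and put $x_m=\one_{\{N(B_m)>0\}}$. These are independent and uniform on $\{0,1\}$. Recall that the norm used in \cite{DMN} is the $L^p$-norm of $\int D_yF\,\tilde N'(\mathrm dy)$, where $N'$ is an independent copy of $N$.

First let $G=x_1\cdots x_d$. The normalised spectral measure of $G$ with respect to $A$ is the $d$-fold convolution of a measure with mass $\frac12$ at $0$ and mass $\frac12$ on $[1,\infty)$. Hence
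\[
\|A^{1/2}G\|_p\ge\ip{A^{1/2}G,G}/\|G\|_{p'}\gtrsim d^{1/2}\|G\|_p .
\]
On the other hand, $DG$ vanishes unless exactly one of the sets $B_m$ contains no point. So the first square function in \eqref{eq:two} has norm $\eqsim d^{1/p}\|G\|_p$, and so does $DG$ in the norm of \cite{DMN}. These two norms are too small, and so is the sum of the two square function norms.

Next let $F$ be the unit vector of $\ell^q(\{0,1\}^d)$ indexed by $(x_1,\dots,x_d)$. Then $\|F\|=1$ and $\|AF\|\lesssim_pd$. By the moment inequality $\|A^{1/2}F\|^2\lesssim\|F\|\,\|AF\|$, we have $\|A^{1/2}F\|\lesssim_pd^{1/2}$. Changing different $x_m$ produces different unit vectors, and a fixed proportion of the sets $B_m$ contain no point, or exactly one point. Therefore both square functions have norm $\gtrsim d^{1/q}$, and so does $DF$ in the norm of \cite{DMN}. All of these norms are too large, and so is the intersection of the square function norms.
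\end{example}

\begin{proposition}[Necessity of UMD]\label{prop:converse}
Let $X$ be a reflexive Banach function space. Suppose that $\|DF\|_1\lesssim\|A^{1/2}F\|$ and $\|DG\|_1^*\lesssim\|A^{1/2}G\|^*$ for all $F\in\cC^0(X)$ and $G\in\cC^0(X^*)$, with constants independent of $(E,\mu)$. Then $X$ is UMD.
\end{proposition}

\begin{proof}
Let $E=\{1,2\}$ with $\mu_1=\mu_2=\lambda$, and put $A_j=\delta\one_{\{j\}}D$. By Lemma~\ref{lem:norm}(ii),
\begin{equation}\label{eq:A1}
|\ip{A_1F,G}|\le\tot{|DF|\,|DG|}\lesssim\|A^{1/2}F\|\,\|A^{1/2}G\|^* .
\end{equation}
Fix $n\ge1$, and put $\vartheta=\frac{2\pi}n(N(\{1\}),N(\{2\}))$ and $e_m=\exp(im\cdot\vartheta)$ for $m\in\mathbb Z^2$. Let $c_j(m)=2-2\cos(2\pi m_j/n)$. As $\lambda\to\infty$ we have $N(\{j\})/\lambda\to1$, and so
\[
\lambda^{-1}A_je_m-c_j(m)e_m\to0\quad\text{in }L^r(\Om)\text{ for every }r<\infty .
\]
By the spectral theorem, $(A/\lambda)^{1/2}e_m-(c_1(m)+c_2(m))^{1/2}e_m\to0$ in $L^2(\Om)$. By the moment inequality these functions are bounded in every $L^r(\Om)$, so they tend to $0$ in every $L^r(\Om)$. Moreover, $\vartheta$ modulo $2\pi$ becomes uniformly distributed on a grid of mesh $2\pi/n$ in the torus $\mathbb T^2$.

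We apply \eqref{eq:A1} to $F=f(\vartheta)$ and $G=g(\vartheta)$, where $f$ and $g$ are trigonometric polynomials. Divide by $\lambda$ and let $\lambda\to\infty$; then multiply by $(n/2\pi)^2$ and let $n\to\infty$. The result is
\[
|\ip{\partial_1^2f,g}|\lesssim\|(-\Delta)^{1/2}f\|_{L^p(\mathbb T^2;X)}\|(-\Delta)^{1/2}g\|_{L^{p'}(\mathbb T^2;X^*)} .
\]
Thus $m_1^2/|m|^2$, and with it $(m_1^2-m_2^2)/|m|^2$, is a bounded multiplier on the mean zero functions in $L^p(\mathbb T^2;X)$. By a theorem of Geiss, Montgomery-Smith and Saksman \cite{GMS}, this implies that $X$ is UMD.
\end{proof}

\section{The Skorohod integral}

Let $u$ be an $X$-valued $1$-field with $\|u\|_1<\infty$. We say that $u$ is \emph{Skorohod integrable}, with integral $\delta u\in L^p(\Om;X)$, if
\[
\ip{\delta u,G}=\ip{u,DG}\qquad\text{for all }G\in\cC^0(X^*).
\]
This is the duality that defines the divergence in \cite{DMN}. On cylindrical fields it agrees with the formula of Section~\ref{sec:prelim}.

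\begin{theorem}[Bounds for the Skorohod integral]\label{thm:Skorohod}
Let $X$ be a UMD Banach function space and let $1<p<\infty$. Every $X$-valued $1$-field $u$ with $\|u\|_1+\|Du\|_2<\infty$ is Skorohod integrable, and
\begin{equation}\label{eq:Sk}
\|\delta u\|_{L^p(\Om;X)}\lesssim_{p,X}\|u\|_1+\|Du\|_2 .
\end{equation}
Moreover, every $F\in L^p(\Om;X)$ with mean zero is the integral of such a field, and
\[
\|F\|_{L^p(\Om;X)}\eqsim_{p,X}\inf\big\{\|u\|_1+\|Du\|_2:\ \delta u=F\big\}.
\]
\end{theorem}

\begin{proof}
Let $G\in\cC^0(X^*)$ and $G'=(1+A)^{-1}G$. By \eqref{eq:comm} we have $DG=(2+A)DG'$, and therefore
\[
\ip{u,DG}=2\ip{u,DG'}+\ip{Du,D^2G'} .
\]
The integration by parts in the last term is justified by Lemma~\ref{lem:norm}(ii), since each of the terms that occur pairs $u$ with a field dominated by a cylindrical one. By the same lemma and Theorem~\ref{thm:Meyer} for $(p',X^*)$ and $k=2$,
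\[
|\ip{u,DG}|\lesssim(\|u\|_1+\|Du\|_2)\,\|(1+A)G'\|^*=(\|u\|_1+\|Du\|_2)\,\|G\|^* .
\]
Since $L^p(\Om;X)$ is reflexive, $\delta u$ exists and satisfies \eqref{eq:Sk}.

If $\E F=0$, put $u=DA^{-1}F$. Then $\ip{u,DG}=\ip{A^{-1}F,AG}=\ip{F,G}$, so that $\delta u=F$. By Theorem~\ref{thm:Meyer} and \eqref{eq:gap},
\[
\|u\|_1+\|Du\|_2\lesssim\|(1+A)A^{-1}F\|\lesssim\|F\| .\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:norm}(iii), the theorem gives a sufficient condition in which no auxiliary weight appears:
\[
\|\delta u\|_{L^p(\Om;X)}\lesssim_{p,X}\big\|(\Gamma u^2)^{1/2}\big\|_{L^p(\Om;X)}+\big\|(\Gamma|Du|^2)^{1/2}\big\|_{L^p(\Om;X)} .
\]
For scalar integrands and $1\le p\le2$, moment bounds for the Poisson Skorohod integral were obtained by Trauthwein \cite{Tra}. Theorem~\ref{thm:Skorohod} is the Poisson counterpart, for function spaces, of the Gaussian estimate in \cite{Maa}.

\end{document}
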